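\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,ytableau}
\ytableausetup{centertableaux,boxsize=1.2em}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\LIS}{\mathtt{LIS}}
\newcommand{\LDS}{\mathtt{LDS}}
\newcommand{\word}{\mathtt{word}}
\newcommand{\Heckeshape}{\mathtt{Heckeshape}}

\begin{document}
\pagestyle{plain}

\title{Longest decreasing subsequences and the Hecke insertion algorithm:
a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of [Thomas-Yong '08] says that the first row and first column
of the tableau built by the \emph{Hecke algorithm} of
[Buch-Kresch-Shimozono-Tamvakis-Yong '06] are as long as the longest strictly
increasing and strictly decreasing subsequences of the input word. We give a
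short proof from the definition of the algorithm. A decreasing subsequence is
carried across each step of the insertion by exchanging at most two of its
letters. Neither \emph{jeu de taquin} nor \emph{$K$-Knuth equivalence} is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Overview}
Let $w=w_1w_2\cdots w_n$ be a word in the positive integers, with repeated
letters allowed. Write $\LIS(w)$ and $\LDS(w)$ for the greatest length of a
{\bf strictly increasing} and of a {\bf strictly decreasing} subsequence of
$w$. Throughout, ``increasing'' and ``decreasing'' are meant strictly.

For a permutation $w$, Schensted \cite{Schensted} showed that these two numbers
are the width and height of the insertion tableau of $w$. For general words,
the Robinson-Schensted-Knuth algorithm \cite{Knuth} measures \emph{weakly}
increasing subsequences instead of strict ones. Thomas and Yong \cite{TY:LIS}
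discovered that the {\tt Hecke} algorithm of \cite{BKSTY} restores the symmetry.
Their theorem ties the Plancherel-Hecke measure to $\LIS$ and $\LDS$ of random
words, and it has since been applied to linked partitions \cite{CGP} and to
fillings of polyominoes \cite{GP}.

Thomas and Yong treat $\LIS$ by a direct induction, and remark that a
comparable argument for $\LDS$ appears to be harder
\cite[Section~4]{TY:LIS}. The purpose of this note is to supply one.

\subsection{The Thomas-Yong theorem}
An {\bf increasing tableau} is a filling of a Young diagram (in English
notation) by positive integers that increase along rows and down columns. The
{\tt Hecke} algorithm, recalled in Section~2, turns $w$ into an increasing
tableau $P(w)$, whose shape is denoted $\Heckeshape(w)$.

\begin{Theorem}[{\cite[Theorem~1.3]{TY:LIS}}]
\label{thm:main}
For every word $w$, the first row of $\Heckeshape(w)$ has $\LIS(w)$ boxes and
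the first column has $\LDS(w)$ boxes.
\end{Theorem}

The proof below quotes no other result. It also identifies the entries of
these boxes.

\begin{Corollary}
\label{cor:hook}
The $k$-th entry of the first row (respectively, column) of $P(w)$ is the least
possible value of the largest term of an increasing (respectively, decreasing)
subsequence of $w$ of length $k$.
\end{Corollary}

\subsection{Comparisons with the literature}
The original proof of the $\LDS$ assertion has two ingredients. The first
identifies $P(w)$ with a particular $K$-theoretic rectification of $w$, through
a case analysis of sequences of switches \cite[Theorem~4.2]{TY:LIS}. The second
is the behavior of monotone subsequences under $K$-theoretic
\emph{jeu de taquin} \cite[Theorem~6.1]{TY:jdt}.

The shortest earlier route that we know uses the $K$-Knuth relations of Buch
and Samuel \cite{BS}. One shows that
\begin{itemize}
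\item[(a)] each of these relations preserves $\LIS$ and $\LDS$, and
\item[(b)] a chain of them joins $w$ to the reading word of $P(w)$.
\end{itemize}
Statement (a) is checked one relation at a time by Patrias and Pylyavskyy
\cite[Section~2.4]{PP}. The main work is (b). It follows from
\cite[Theorem~4.2]{TY:LIS} and the equivalence of $K$-Knuth moves with
\emph{jeu de taquin} \cite[Theorem~6.2]{BS}; a version with control on the
intermediate words is proved by Gaetz et al.\ \cite[Section~4]{Gaetz}.
Our argument needs neither (a) nor (b). A decreasing subsequence meets each row
of a tableau at most once, so it is easier to follow it across a whole row
insertion than to break that insertion into elementary moves.

Several ideas used here are borrowed. Comparing $w$ with a reading word is the
classical method of Knuth \cite{Knuth} and Greene \cite{Greene}. Examining one
{\tt Hecke} step together with the neighboring row follows
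\cite[Lemma~1]{BKSTY}, where (with columns for rows) the step is shown to respect
the $0$-Hecke relations. Those relations include $13\equiv 31$, so they do not
control $\LDS$. Lemma~\ref{lem:blocked} describes the ``vertical violation'' of
\cite[Section~4]{TY:LIS}. Proposition~\ref{prop:row} is the usual patience
sorting argument \cite{AD}, \cite[Proposition~4.1]{TY:LIS}, included for
completeness. Corollary~\ref{cor:hook} can also be deduced from
Theorem~\ref{thm:main} by restricting the alphabet; compare the ``outer hook''
invariant of \cite[Section~2]{Gaetz}. The contribution of this note is the
exchange argument that proves Proposition~\ref{prop:column}.

\subsection{Summary and organization}
Section~2 describes the algorithm and the one property of it that we need.
Section~3 proves Theorem~\ref{thm:main} and Corollary~\ref{cor:hook}.

\section{The {\tt Hecke} algorithm}

\subsection{Description of {\tt Hecke}}
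We use the row convention of \cite{TY:LIS}. Rows are numbered from the top, and
rows below the last one are regarded as empty. A {\bf step} inserts a letter $x$
into row $i$ of an increasing tableau, as follows.
\begin{itemize}
\item If row $i$ has an entry greater than $x$, let $y$ be the least one.
Overwrite $y$ by $x$, provided the result is an increasing tableau. Whether or
not this is done, $y$ is the {\bf output}, and the next step inserts $y$ into
row $i+1$.
\item Otherwise, append $x$ to row $i$, provided the result is an increasing
tableau. There is no output, and the insertion stops.
\end{itemize}
To compute $P(w)$, start from the empty tableau and insert
$w_1,\ldots,w_n$ in turn, each beginning in row~$1$. The recording tableau plays
no role here.

\begin{Example}
\label{exa:insert}
Inserting the letters of $w=2\,4\,1\,3\,1$ gives
\[
\ytableaushort{2}\ \mapsto\ \ytableaushort{24}\ \mapsto\
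\ytableaushort{14,2}\ \mapsto\ \ytableaushort{13,24}\ \mapsto\
\ytableaushort{13,24,4}=P(w).
\]
The final $1$ leaves row $1$ unchanged and outputs $3$. This $3$ cannot
overwrite the $4$ in row $2$, because of the $3$ above. The output $4$ starts
row $3$. Here $\LIS(w)=2$ and $\LDS(w)=3$.
\end{Example}

\subsection{Blocked letters}
Call the letter $x$ {\bf blocked} if row $i$ does not contain $x$ after the step
that inserts $x$ into it. Such a step leaves the tableau unchanged.

\begin{Lemma}
\label{lem:blocked}
If $x$ is blocked at row $i$, then $i>1$ and row $i-1$ contains $x$. Moreover,
each entry $a<x$ of row $i-1$ lies directly above an entry $b$ with $a<b<x$.
\end{Lemma}

\begin{proof}
Let $j-1$ be the number of entries of row $i$ that are less than $x$. The step
tried to write $x$ in position $(i,j)$, which is vacant or holds $y>x$. This
conflicts neither with row $i$ nor with the row below. So $i>1$, and position
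$(i-1,j)$ is vacant or holds an entry $\geq x$.

Now $x$ has just been output from some box $(i-1,k)$, which at present holds an
entry $\leq x$. Position $(i,k)$ was directly below $x$, so it is vacant or holds
an entry $>x$. Hence $j\leq k$, and box $(i-1,j)$ is present with an entry
$\leq x$. That entry is therefore $x$. The smaller entries of row $i-1$ lie in
columns $1,\ldots,j-1$, where row $i$ has entries less than $x$.
\end{proof}

\section{Exchanging letters and the proof of Theorem~\ref{thm:main}}

\subsection{The first row}
For $1\leq k\leq \LIS(w)$, let $m_k$ be the least possible last term of an
increasing subsequence of $w$ of length $k$. Deleting the last term of such a
subsequence shows that $m_1<m_2<\cdots$.

\begin{Proposition}
\label{prop:row}
The first row of $P(w)$ is $m_1,m_2,\ldots,m_{\LIS(w)}$.
\end{Proposition}

\begin{proof}
Induct on the length of $w$, the empty word being trivial. Put $m_0=0$, and
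$m_k=\infty$ for $k>\LIS(w)$. Appending a letter $x$ to $w$ changes $m_k$ exactly
when $m_{k-1}<x<m_k$, and the new value is $x$. Inserting $x$ changes the first
row by the same rule, since no letter is blocked at row~$1$.
\end{proof}

\subsection{The first column}
The {\bf reading word} of a tableau $T$ with rows $R_1,R_2,\ldots$ is
$\word(T)=\cdots R_3R_2R_1$, each row being read from left to right.

\begin{Proposition}
\label{prop:column}
$\LDS(w)=\LDS(\word(P(w)))$.
\end{Proposition}

\begin{proof}
Just before a step, we have a tableau with rows $R_1,R_2,\ldots$, a letter $x$
waiting to enter row $i$, and a suffix $v$ of $w$ not yet read. Record these as
the single word
\[\cdots R_{i+1}\,R_i\ x\ R_{i-1}\cdots R_1\ v.\]
At the start this word is $w$. At the end, when no letter is waiting, it is
$\word(P(w))$. Each step changes it by
\begin{equation}
\label{eqn:step}
\cdots R\ x\ A\cdots\quad\longmapsto\quad\cdots y\ R'\ A\cdots,
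\end{equation}
where $R$ and $R'$ are row $i$ before and after the step, $A$ is row $i-1$
(empty if $i=1$), and $y$ is the output (omitted if there is none). Every letter
of $yR'$ occurs in $Rx$, and every letter of $R$ occurs in $yR'$.

It suffices to turn a decreasing subsequence $\sigma$ of either side of
(\ref{eqn:step}) into one of the other side with the same length. Note that
$\sigma$ takes at most one letter from each row.

\smallskip
\noindent\emph{From right to left.}
If $\sigma$ takes at most one letter from $yR'$, find that letter in $Rx$.
Otherwise it takes $y$ and some $r\in R'$ with $r<y$. Then $r\leq x<y$ by the
choice of $y$, so we may replace the pair $y,r$ by the pair $y,x$ in $Rx$.

\smallskip
\noindent\emph{From left to right.}
If $\sigma$ skips the waiting letter $x$, find its letter from $R$, if any, in
$yR'$. So suppose $\sigma$ takes $x$. If it also takes some $r\in R$, then $r>x$,
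so $y$ exists and $x<y\leq r$; replace $r$ by $y$. It remains to find a
substitute for $x$ in $R'A$. If $x\in R'$, use that copy of $x$. Otherwise $x$ is
blocked, and Lemma~\ref{lem:blocked} applies. If $\sigma$ takes nothing from $A$,
use the copy of $x$ in $A$. If $\sigma$ takes $a\in A$, then $a<x$; use the entry
$b\in R'$ directly below $a$, which satisfies $a<b<x$.
\end{proof}

\begin{Example}
The first two steps of the last insertion in Example~\ref{exa:insert} are shown
below. The waiting letter is in parentheses, and a decreasing subsequence is
underlined:
\[
2\,\underline{4}\ \ 1\,\underline{3}\ \ (\underline{1})
\quad\longmapsto\quad
2\,\underline{4}\ \ (\underline{3})\ \ \underline{1}\,3
\quad\longmapsto\quad
(\underline{4})\ \ \underline{2}\,4\ \ \underline{1}\,3.
\]
In the second step $x=3$ is blocked. Its substitute is the entry $b=2$
below $a=1$.
\end{Example}

\subsection{Conclusion of the proofs}\mbox{}

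\smallskip
\noindent\emph{Proof of Theorem~\ref{thm:main}:}
Proposition~\ref{prop:row} gives the length of the first row. A decreasing
subsequence of $\word(P(w))$ takes at most one letter from each row, and the
first column, read upward, takes one from every row. So the first column has
length $\LDS(\word(P(w)))$, which is $\LDS(w)$ by
Proposition~\ref{prop:column}.\qed

\medskip
\noindent\emph{Proof of Corollary~\ref{cor:hook}:}
The row statement is Proposition~\ref{prop:row}. For the column, observe that no
exchange in the proof of Proposition~\ref{prop:column}, in either direction,
raises the largest term of $\sigma$. We may therefore replace $w$ by
$\word(P(w))$. There, a decreasing subsequence of length $k$ starts in row $k$ or
lower, so its largest term is at least the $k$-th entry of the first column. The
top $k$ entries of that column attain the bound.\qed

\end{document}
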